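\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[itemize]{noitemsep, topsep=2pt}

\newcommand{\sm}{\setminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\title{Burling graphs and wheels:\\ A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Burling graphs are the induced subgraphs of the triangle-free graphs
  of large chromatic number that Burling constructed in 1965. They
  contain no induced wheel, and this shows that the class of
  wheel-free graphs is not $\chi$-bounded.

  We give a short proof of this theorem that uses only the recursive
  definition of the graphs. When the vertices are listed in their
  order of construction, every hole has exactly two local maxima.
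  Counting local maxima in a wheel with $d\geq 3$ spokes then gives
  $2d\leq d+2$, which is impossible.

  The same kind of order yields a short proof of the decomposition
  theorem of Pournajafi and Trotignon for oriented Burling graphs.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple, and orientations appear only in
the last section. A \emph{hole} is an induced cycle on at least four
vertices. A \emph{wheel} consists of a hole, its \emph{rim}, and one
more vertex, its \emph{center}, adjacent to three or more vertices of
the rim.

Burling~\cite{Burling65} found a sequence $(G_k)_{k\geq 1}$ of
triangle-free graphs with $\chi(G_k)\geq k$ while studying boxes in
$\mathbb R^3$. A \emph{Burling graph} is a graph isomorphic to an
induced subgraph of some $G_k$. A class of graphs is
\emph{$\chi$-bounded} if one function of the clique number bounds the
chromatic number of all its members, so a class that contains every
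$G_k$ is not $\chi$-bounded. Pawlik et al.~\cite{Pawlik} used this to
refute a conjecture of Scott on induced subdivisions.

Trotignon~\cite{Trotignon13} asked whether the graphs with no induced
wheel form a $\chi$-bounded class, and Scott and Seymour~\cite{Survey}
conjectured a stronger statement. The answer is negative, because
wheels are not Burling graphs. As reported in~\cite{PT2}, this theorem
was announced privately by Scott and Seymour and first written down in
the master's thesis of Pournajafi~\cite{report}.

We know of two published proofs. That of Pournajafi and
Trotignon~\cite{PT2} starts from their representation of Burling graphs
by trees~\cite{PT1}. It passes through $k$-sequential graphs, a
decomposition theorem, a description of holes, and a lemma on two holes
that share an edge. The independent proof of Davies~\cite{Davies}
rebuilds the sequence by three operations on graphs with marked
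vertices, and checks that each operation preserves five properties.
The proof below needs no second description of the graphs and no
outside result. It consists of an induction with two cases, one
paragraph about holes, and a count.

In Section~\ref{sec:notation}, we fix our conventions on linear orders.

In Section~\ref{sec:order}, we order the vertices of $G_k$ as they are
constructed, and prove the one property of this order that we need. It
is a counterpart of the separation lemmas that are proved for trees
in~\cite[Lemmas~5.1 and~5.2]{PT2} and for an axiomatic description of
Burling graphs in~\cite[Section~2]{RW}.

In Section~\ref{sec:wheels}, we deduce that every hole has two local
maxima, and we prove the theorem. The fact about holes is known in
other terms: the two maxima are the \emph{antennas}
of~\cite[Section~6]{PT2}, and the first vertex of the hole is the
\emph{pivot}, whose role goes back to Chalopin, Esperet, Li and Ossona
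de Mendez~\cite{Chalopin}. It is also one ingredient of the proof for
wheels in~\cite{PT2}. Our contribution is to obtain it directly from
the recursion, and to show by counting that, in a triangle-free graph,
it excludes wheels on its own.

In Section~\ref{sec:star}, which is not needed for wheels, we use the
same property of orders to reprove the decomposition theorem
of~\cite{PT2}.

Abrishami et al.~\cite{ABD} conjecture that cliques and Burling graphs
are the only causes of large chromatic number in graphs with no induced
wheel. By our count, the following is a special case.

\begin{question}
  Fix $k$, and consider the triangle-free graphs with no induced $G_k$
  that can be ordered so that every hole has exactly two local maxima.
  Is their chromatic number bounded?
\end{question}

\section{Notation}
\label{sec:notation}

For a vertex $v$ of a graph $G$, the set of neighbors of $v$ is $N(v)$,
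and $N[v]=N(v)\cup\{v\}$. For $X\subseteq V(G)$, the set of vertices
outside $X$ that have a neighbor in $X$ is $N(X)$. We identify a
connected component with its vertex set. Note that if $C$ is a
component of $G\sm N[v]$, then $N(C)\subseteq N(v)$.

An \emph{order} of $G$ is a linear order $<$ on $V(G)$. The words
\emph{earlier}, \emph{later}, \emph{first} and \emph{last} refer to it.
For sets of vertices, $X<Y$ means that $x<y$ for all $x\in X$ and
$y\in Y$, and we write $x<Y$ for $\{x\}<Y$. A \emph{peak} of a hole $H$
is a vertex of $H$ that is later than both of its neighbors in $H$.

\section{Ordering the Burling sequence}
\label{sec:order}

We recall the usual definition of the sequence,
see~\cite[Definition~4.1]{PT1}. Each graph $G_k$ comes with a non-empty
family of sets of vertices, which we call its \emph{special sets}. The
graph $G_1$ has one vertex, and $V(G_1)$ is its only special set. The
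graph $G_{k+1}$ is built as follows.

\begin{enumerate}[label=(\roman*)]
\item Take a copy $F$ of $G_k$ and, for each special set $S$ of $F$, a
  further copy $F_S$ of $G_k$. Form the disjoint union of all these
  \emph{copies}.
\item For each special set $S$ of $F$ and each special set $Q$ of
  $F_S$, add a \emph{new vertex} $v_{S,Q}$ with neighborhood $Q$.
\item The special sets of $G_{k+1}$ are the sets $S\cup Q$ and
  $S\cup\{v_{S,Q}\}$, for all such $S$ and $Q$.
\end{enumerate}

We order $G_{k+1}$ by listing first $F$, then the copies $F_S$ one
after another, and then the new vertices in any order. Inside each
copy, we keep the order of $G_k$.

\begin{lemma}
  \label{l:special}
  In $G_k$, every special set is stable, and the earlier neighbors of
  any vertex lie in a common special set.
\end{lemma}

\begin{proof}
  This is clear for $G_1$, so assume it for $G_k$ and consider
  $G_{k+1}$. Its special sets are stable because no edge leaves $F$.
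  The earlier neighbors of a vertex lie in a special set of a copy: by
  definition if the vertex is new, and by induction otherwise, since
  new vertices come last. Finally, each special set of a copy is
  contained in some $S\cup Q$.
\end{proof}

\begin{lemma}
  \label{l:key}
  Let $a<b$ be two vertices of a special set of $G_k$, and let $C$ be
  the component of $G_k\sm N[a]$ that contains $b$. Then $a<C<N(C)$,
  and every special set that meets $C$ contains $a$.
\end{lemma}

\begin{proof}
  There is nothing to prove for $G_1$. Assume the lemma for $G_k$, and
  let $a<b$ belong to a special set $S\cup Q$ or $S\cup\{v_{S,Q}\}$ of
  $G_{k+1}$.

  Suppose first that $a\in S$ and $b\notin S$. Then $b$ is in the set
  $X$ formed by the vertices of $F_S$ and the new vertices attached to
  $F_S$. We have $a<X$, and no edge leaves $X$. Hence $C\subseteq X$ and
  $N(C)=\varnothing$. Every special set that meets $X$ contains $S$,
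  and therefore $a$, as required.

  Otherwise, $a$ and $b$ are both in $S$ or both in $Q$, so they lie in
  a special set of one copy $F'$. Apply the induction hypothesis to the
  component $C'$ of $F'\sm N[a]$ that contains $b$. A neighbor of $C'$
  outside $F'$ is a new vertex, so it is later than all of $C'$. Its
  neighborhood is a special set of $F'$ that meets $C'$, so it is
  adjacent to $a$. Hence $C=C'$ and $a<C<N(C)$. A special set of
  $G_{k+1}$ that meets $C$ intersects $F'$ in a special set of $F'$, so
  it too contains~$a$.
\end{proof}

Call an order of a graph $G$ \emph{good} if, whenever $a<b$ are earlier
neighbors of a common vertex, $a$ and $b$ are non-adjacent and the
component $C$ of $G\sm N[a]$ that contains $b$ satisfies
\[
  a<C<N(C).
\]
By Lemmas~\ref{l:special} and~\ref{l:key}, the order of $G_k$ is good.
A graph with a good order is triangle-free, since the last vertex of a
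triangle would have two adjacent earlier neighbors.

\section{Holes and wheels}
\label{sec:wheels}

\begin{lemma}
  \label{l:hole}
  In a graph $G$ with a good order, every hole has exactly two peaks.
\end{lemma}

\begin{proof}
  A hole $H$ has at least one peak, namely its last vertex. Let $z$ be
  any peak of $H$, let $a<b$ be its neighbors in $H$, and let $z'$ be
  the other neighbor of $a$ in $H$. The path $P=H\sm\{z,a,z'\}$ contains
  $b$ and no neighbor of $a$, so it lies in the component $C$ of
  $G\sm N[a]$ that contains $b$. Both $z$ and $z'$ are adjacent to $a$
  and have a neighbor in $P$, so they are in $N(C)$. Therefore
  \[
    a<V(P)<\{z,z'\}.
  \]
  So $z$ and $z'$ are the last two vertices of $H$, and both are peaks.
  Since $z$ was an arbitrary peak, the peaks of $H$ are exactly its
  last two vertices.
\end{proof}

\begin{theorem}[Scott and Seymour; Pournajafi~\cite{report};
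  Davies~\cite{Davies}; Pournajafi and Trotignon~\cite{PT2}]
  \label{th:wheel}
  A wheel is never a Burling graph.
\end{theorem}

\begin{proof}
  Suppose that $G_k$ contains an induced wheel with rim $H$ and center
  $c$. The $d\geq 3$ neighbors of $c$ in $H$ cut $H$ into $d$ paths.
  Since $G_k$ is triangle-free, each of these paths forms a hole with
  $c$. Call these holes $H_1,\dots,H_d$. By Lemma~\ref{l:hole}, there
  are exactly $2d$ pairs $(v,i)$ such that $v$ is a peak of $H_i$.

  We now count these pairs vertex by vertex. Let $e$ be the number of
  neighbors of $c$ in $H$ that are earlier than $c$.
  \begin{itemize}
  \item These $e$ earlier neighbors are peaks of no $H_i$.
  \item The center $c$ is a peak of at most $e$ of the $H_i$. Indeed,
    each such hole contains two of the earlier neighbors, and each
    neighbor is in two of the $H_i$.
  \item Each of the $d-e$ later neighbors is in two of the $H_i$, and
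    it is a peak of both only if it is a peak of $H$.
  \item Every other vertex of $H$ is in one of the $H_i$, and it is a
    peak there only if it is a peak of $H$.
  \end{itemize}
  So the number of pairs is at most $e+(d-e)$ plus the number of peaks
  of $H$. By Lemma~\ref{l:hole}, this gives $2d\leq d+2$, which
  contradicts $d\geq 3$.
\end{proof}

Since $G_k$ is triangle-free and $\chi(G_k)\geq k$~\cite{Burling65}, it
follows that the class of graphs with no induced wheel is not
$\chi$-bounded.

\section{Star cutsets}
\label{sec:star}

The decomposition theorem of~\cite{PT2} strengthens a non-oriented
result of~\cite{Chalopin}. It is stated for oriented graphs defined from
trees, so we first recall that setting.

Let $T$ be a rooted tree in which each vertex that is not a leaf has a
distinguished child, its \emph{last-born}. For each vertex $u$ that is
neither the root nor a last-born, choose a possibly empty downward path
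$B(u)$ of $T$ that starts at the last-born sibling of $u$, and draw an
arc from $u$ to every vertex of $B(u)$. These arcs form an oriented
graph on $V(T)$. The induced subgraphs of the oriented graphs obtained
in this way are the \emph{oriented Burling graphs}. Adjacency, degrees
and components refer to the underlying graph.

\begin{lemma}
  \label{l:tree}
  Every oriented Burling graph $G$ has a good order in which each arc
  goes from its later end to its earlier end.
\end{lemma}

\begin{proof}
  List the vertices of $G$ as they are first reached by a depth-first
  search of $T$ that starts at the root and visits each last-born before
  its siblings. All of $B(u)$ is reached before $u$, so arcs go from
  later to earlier vertices.

  Let $a<b$ be out-neighbors of a common vertex, and let $D$ be the set
  of vertices of $G$ that are strict descendants of $a$. Then $b\in D$,
  $a<D$, and $D$ is an interval of the order. Let $y\in N(D)$ be adjacent
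  to $x\in D$. The out-neighbors of $x$ are strict descendants of the
  parent of $x$, so they are in $D$. Hence the arc goes from $y$ to
  $x$, so $x<y$, and thus $D<\{y\}$. In particular $y\neq a$. The path
  $B(y)$ contains $x$ and starts at a sibling of $y$, which, like $y$,
  is not a strict descendant of $a$. So $B(y)$ contains $a$, and
  $y\in N(a)$.

  We have shown that $D$ is disjoint from $N[a]$, that
  $N(D)\subseteq N(a)$, and that $a<D<N(D)$. So $b$ is not adjacent to
  $a$, and its component $C$ in $G\sm N[a]$ satisfies $C\subseteq D$
  and $N(C)\subseteq N(D)$. The order is therefore good.
\end{proof}

Let $N^-[v]$ consist of $v$ and its in-neighbors. This set is a
\emph{full in-star cutset} of $G$ if $G\sm N^-[v]$ is disconnected. An
\emph{in-tree} is a rooted tree with all arcs directed towards the root,
and its \emph{leaves} are its vertices without in-neighbors. An
\emph{oriented chandelier} consists of an in-tree whose root has degree
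at least~2, one more vertex, and an arc from every leaf to that vertex.

\begin{theorem}[Pournajafi and Trotignon~{\cite[Theorem~5.5]{PT2}}]
  \label{th:decomp}
  A non-empty oriented Burling graph $G$ with minimum degree at least~2
  and no full in-star cutset is an oriented chandelier.
\end{theorem}

\begin{proof}
  Order $G$ by Lemma~\ref{l:tree}. Let $a<b$ be out-neighbors of a
  common vertex; the last vertex of $G$ provides such a pair. Let $C$ be
  the component of $G\sm N[a]$ that contains $b$. Since $a<C<N(C)$, all
  vertices of $N(C)$ are in-neighbors of $a$. So $C$ is a component of
  $G\sm N^-[a]$, and by assumption it is the only one. Hence
  $V(G)=N^-[a]\cup C$, and $a$ is the first vertex of $G$. This holds
  for every choice of the pair $a<b$, so all out-degrees in $G\sm a$ are
  at most~1.

  As $G$ is triangle-free with minimum degree at least~2, each neighbor
  of $a$ has a neighbor in $C$. So $G\sm a$ is connected and $C<N(a)$.
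  The first vertex $r$ of $G\sm a$ has out-degree~0 there, so this
  connected graph has fewer arcs than vertices. It is therefore a tree,
  and by the out-degrees it is an in-tree with root $r$.

  Since $C<N(a)$, we have $r\in C$, so $r$ is not adjacent to $a$ and
  has degree at least~2 in the in-tree. Every leaf has degree~1 in the
  in-tree, so it is an in-neighbor of $a$. Conversely, a neighbor of $a$
  is adjacent only to vertices of $\{a\}\cup C$, which are all earlier,
  so it is a leaf. Hence $G$ is an oriented chandelier.
\end{proof}

\end{document}
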